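# Policy iteration can be almost as slow as exhaustive search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov decision process (MDP) with $n$ decision states and $k$ actions per state has $k^n$ policies. The known lower bounds for Howard's greedy policy iteration have the form $2^{\Omega(n)}$, with a base that does not grow with $k$. For all $n\ge3$ and $k\ge9$ we construct an MDP of polynomial encoding length on which the algorithm needs at least $\frac18(k/2-2)^{n-1}$ iterations. This holds for the total-reward, average-reward and discounted criteria. The worst case is therefore $k^{(1-o(1))n}$ as $n,k\to\infty$. In contrast, on deterministic MDPs with generic rewards the algorithm needs fewer than $4^n$ iterations, for every $k$.

## 1. Introduction

We consider MDPs with $n$ decision states, each with at most $k$ actions, and one absorbing sink $\bot$ with reward $0$. The MDP is *stopping* if every policy reaches $\bot$ with probability 1. The *appeal* of an action $a$ with respect to a vector $v$ is $r(a)+\sum_u p(u\mid a)v(u)$.

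Howard's algorithm [7], also called greedy policy iteration, computes the total-reward value $v$ of the current policy. Every state whose action does not have maximum appeal then switches to one that does. The discounted version uses the discounted value and multiplies the sum by $\gamma$. The average-reward version compares gains first and biases second.

Let $H(n,k)$ be the largest number of iterations on a stopping MDP under total reward. No policy is repeated, so $H(n,k)<k^n$.

### Previous results

* Mansour and Singh [8] proved the upper bound $O(k^n/n)$. Hollanders, Gerencsér, Delvenne and Jungers [6] improved the constant factor.
* Fearnley [2], adapting a construction of Friedmann [3], proved a lower bound of $\Omega(2^{n/7})$ with $k=\Theta(n)$, for total and average reward. Hollanders, Delvenne and Jungers [5] extended it to discounted reward.
* Zhong and Ye [10] recently proved $\exp(\Omega(n))$ lower bounds on deterministic MDPs. They use two actions per state for discounted reward and four for average reward.
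* Ashutosh et al. [1] proved a lower bound of $\Omega(k^{n/2})$ for a specially designed single-switch variant of policy iteration. They left open the dependence on $k$ under greedy action selection.

To my knowledge, no superexponential lower bound in $n$ was known for Howard's algorithm with polynomially many actions.

### New results

**Theorem 1.** Let $n\ge3$ and $k\ge9$. There are a stopping MDP with $n$ decision states and at most $k$ actions per state, and an initial policy, from which Howard's algorithm performs at least
$$\frac18\left\lfloor\frac{k-3}{2}\right\rfloor^{\,n-1}$$
iterations. This holds for total reward, for average reward, and for every discount factor in an interval $[\gamma_0,1)$. Throughout these iterations every state has a unique action of maximum appeal. Every action has at most four successors. All rewards and probabilities, and $\gamma_0$, are rationals with $O(kn^2\log k)$ bits.

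This has the following consequences.

1. $H(n,k)=k^{(1-o(1))n}$ as $n,k\to\infty$. The exponent of the trivial upper bound is asymptotically correct.
2. In Fearnley's regime $k=\Theta(n)$, the lower bound rises from $2^{\Omega(n)}$ to $2^{n\log_2n-O(n)}$. This is optimal up to the $O(n)$ term.
3. For fixed $k\ge9$, the base of the exponential is determined up to a factor $2+O(1/k)$. Nine actions already force $\Omega(3^n)$ iterations.
4. For fixed $n\ge3$, $H(n,k)$ lies between $\Omega(k^{n-1})$ and $k^n$.

The construction uses random transitions, and it has to. For discounted deterministic MDPs, Goenka et al. [4] proved the upper bound $\mathrm{poly}(n,k)\,((1+O(\frac{\log k}{k}))\,k/e)^n$ under greedy action selection. They noted that for $k\ge3$ no known lower bound for general MDPs exceeded it. Theorem 1 exceeds it for every large fixed $k$. In the absence of degeneracy the gap is much larger.

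**Theorem 2.** Let $\pi_0,\dots,\pi_T$ be consecutive policies of Howard's algorithm, under any of the three criteria, on a deterministic MDP with $n$ states in all. Suppose that maximizers are unique in these iterations, or that distinct policies have distinct reward sums $\sum_s r(\pi(s))$. Then $T\le\binom{2n-1}{n}<4^n$, whatever the number of actions.

### The idea

We build a counter with **one state per digit** and radix about $k/2$. Two clock states $z$ and $x$ have values close to $t$ and $2\lfloor t/2\rfloor$ in iteration $t$. Digit $s_i$ has value close to a multiple of a scale $L_i$. Normally it moves to $s_{i+1}$ and collects the reward $dL_i$, where $d$ is its current level. Two problems must be solved.

*A digit must wait although higher levels are better.* Each level has two almost identical actions. The clock makes them overtake each other in alternate iterations, until a timer expires.

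*A digit must return to level 0 although values never decrease.* When $s_{i+1}$ jumps, $s_i$ must briefly be detached from it while keeping its own value. The obvious solutions store the level of $s_{i+1}$ a second time, in extra actions or in a partner state as in [1]. We encode that level in the *time* of the jump. A single action, which closes a cycle through the clock, then recovers the required value.

Distracting a state with small improvements is an idea of Friedmann [3] and Fearnley [2]. Using a self-loop to shrink the advantage of an action is also taken from [2].

## 2. Rate systems

We first describe actions without normalizing their probabilities. All vectors satisfy $v(\bot)=0$, and $\|\cdot\|$ is the maximum norm. When discussing an action at a state $s$, we write
$$[u]=v(u)-v(s).$$
A *rate action* at $s$ is an affine function
$$A(v)=r+\sum_{u\ne s}w(u)[u],\qquad w(u)\ge0 .$$
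We call $A(v)$ its *advantage* at $v$, and $|r|+\sum_u w(u)$ its *size*.

A *rate system* has an ordered list of rate actions at each decision state. It is *forward* if the states can be ordered, with $\bot$ last, so that every action has $w(u)\ge1$ for some later state $u$. A policy $\pi$ selects an action $A_s^\pi$ at each decision state $s$.

**Lemma 3.** Consider a forward rate system with $n$ decision states whose actions have size at most $\Lambda$. For every policy $\pi$, the equations $A_s^\pi(v)=0$ have a unique solution $v^\pi$. For every vector $U$,
$$\|v^\pi-U\|\le n\Lambda^n\max_s|A^\pi_s(U)| .$$

*Proof.* Let $w_s$ be the rates of $A_s^\pi$, and let $\omega_s=\sum_u w_s(u)\in[1,\Lambda]$. Consider the *jump chain*, which moves from $s$ to $u$ with probability $w_s(u)/\omega_s$. Each step moves forward with probability at least $1/\Lambda$. So from any state the chain reaches $\bot$ within $n$ steps with probability at least $\Lambda^{-n}$, and its expected absorption time is at most $n\Lambda^n$.

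Let $P$ be its transition matrix on the decision states. Then $I-P$ is invertible and $\|(I-P)^{-1}\|\le n\Lambda^n$. This gives existence and uniqueness. The estimate follows from $((I-P)(v^\pi-U))(s)=A_s^\pi(U)/\omega_s$. ∎

We will construct a long sequence of policies in which every state always switches to its *first* action of positive advantage. Section 6 turns this sequence into a run of Howard's algorithm.

## 3. The schedule

This section is pure arithmetic. Put $m=\lfloor (k-3)/2\rfloor\ge3$ and $N=n-2$. Define radices and scales by
$$m_1=m_2=\lceil m/2\rceil,\qquad m_i=m\quad(i\ge3),$$
$$L_{-1}=L_0=2,\qquad L_1=2\lfloor m/2\rfloor+4,\qquad L_{i+1}=m_iL_i\quad(i\ge1).$$
All $L_i$ are even, $L_1\ge6$, and $L_{i+1}\ge2L_i$ for $i\ge0$. In particular the gaps $L_i-L_{i-1}$ increase with $i$. Moreover,
$$L_1-L_0\ge2m_2,\qquad L_i-L_{i-1}\ge2m\quad(i\ge2). \tag{1}$$
For the second inequality it suffices to check $i=2$. We have $L_2-L_1=2m$ if $m\in\{3,4\}$, and $L_2-L_1\ge2L_1>2m$ if $m\ge5$.

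We will follow the algorithm for
$$T=L_{N+1}-L_N\ \ge\ \tfrac12L_1m_1\cdots m_N\ \ge\ \tfrac18m^{n-1} \tag{2}$$
iterations.

### Jump times

For $i\ge1$ and a multiple $W\ge0$ of $L_i$, let $d_i(W)=(W/L_i)\bmod m_i$. Define
$$J_1(W)=W-1,\qquad J_i(W)=W-L_{i-1}+2d_i(W)+1\quad(i\ge2).$$
These numbers are odd. By (1), $W-L_{i-1}<J_i(W)<W$, so $J_i$ is increasing. If $W$ is a positive multiple of $L_{i+1}$, then (1) also gives
$$J_i(W-L_i)<W-L_i<J_{i+1}(W)<W-L_{i-1}<J_i(W). \tag{3}$$

For an integer $t\ge0$, let $V_i(t)$ be the largest multiple $W\ge0$ of $L_i$ with $J_i(W)\le t$. Thus $V_i$ jumps to $W$ at time $J_i(W)$.

### Modes

At each time $t\ge0$, digit $i$ is in one of the following modes. Here $W$ ranges over the positive multiples of $L_{i+1}$, and $W'=W-L_{i+1}$.

| Mode | Times |
|---|---|
| level $d$, for $0\le d\le m_i-2$ | $J_i(W'+dL_i)\le t<J_i(W'+(d+1)L_i)$ |
| level $m_i-1$ | $J_i(W-L_i)\le t<J_{i+1}(W)$ |
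| hold | $t=J_{i+1}(W)$ |
| level $-1$ | $J_{i+1}(W)<t<J_i(W)$ |

By (3), these intervals are nonempty and follow one another cyclically. The interval of a level $d\ge0$ starts at an odd time, and that of level $-1$ starts at an even time. The last time in the interval of any level is even. Also
$$V_i(t)-V_{i+1}(t)=\begin{cases}dL_i&\text{at level }d,\\-L_i&\text{on hold.}\end{cases} \tag{4}$$

If $i>N$, then $J_i(L_i)>L_i-L_{i-1}\ge T$. So for $0\le t\le T$, every digit $i>N$ is at level 0 and has $V_i(t)=0$.

**Lemma 4.** Let $i\ge0$, let $W$ be a positive multiple of $L_{i+1}$, and let $h=d_{i+1}(W)$.

(a) If $W-L_i-L_{i-1}<t\le W$, then $V_{i+2}(t)=W-hL_{i+1}$.

(b) If $i\ge1$ and $t=J_{i+1}(W)$, then at times $t-1$ and $t$ every digit $j<i$ is at a nonnegative level.

For $i\ge1$, the range in (a) contains the last three rows of the table. For $i=0$ it is $W-3\le t\le W$.

*Proof.* (a) The number $X=W-hL_{i+1}$ is the largest multiple of $L_{i+2}$ not exceeding $W$. Hence
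$$J_{i+2}(X+L_{i+2})>X+L_{i+2}-L_{i+1}\ge W\ge t.$$
It remains to show $J_{i+2}(X)\le t$. We use
$$L_{i+1}-L_i-L_{i-1}\ge2m_{i+2}-2 .$$
For $i=0,1$ this is (1). For $i\ge2$ the left side is at least $L_i-L_{i-1}\ge2m$. It follows that
$$J_{i+2}(X)\le W-L_{i+1}+2m_{i+2}-1\le W-L_i-L_{i-1}+1\le t.$$

(b) Suppose digit $j\ge1$ is on hold or at level $-1$ at time $u$. By (3) and (1), $u\bmod L_{j+1}>L_{j+1}-L_j\ge2m$. But $t=W-L_i+2h+1$, and $L_{j+1}$ divides $W-L_i$ when $j<i$. So the residues of $t-1$ and $t$ modulo $L_{j+1}$ are at most $2h+1<2m$. ∎

## 4. The construction

The decision states are $z,x,s_1,\dots,s_N$. For $i>N$, the symbol $s_i$ denotes $\bot$. Put
$$\eta_i=4^{-i-1},\qquad L=L_{N+1},\qquad \Lambda=L^2,\qquad \delta=\Lambda^{-n-6}.$$

### Actions at the digit $s_i$

For $-1\le d\le m_i-1$ define
$$B_{i,d}=\rho_{i,d}+[s_{i+1}],\qquad \rho_{i,d}=\begin{cases}dL_i&d\ge0,\\-L_i+2\eta_i&d=-1.\end{cases}$$
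Define the *timer*
$$R_{i,d}=\begin{cases}J_i((d+1)L_i)-dL_i-1-[z]&d\le m_i-2,\\[2pt] \dfrac{2\,(L_i-[s_{i+2}])}{L_{i+1}}-[z]&d=m_i-1.\end{cases}$$
The state $s_i$ has two actions for each level $d$, and one hold action:
$$\begin{aligned}
C^{\rm odd}_{i,d}&=B_{i,d}+2\delta L_i[x],\\
C^{\rm even}_{i,d}&=B_{i,d}+\delta\,\bigl(2L_i[z]+1-R_{i,d}\bigr),\\
K_i&=\eta_i-L_i+[s_{i+2}]+\tfrac12L_{i+1}[x].
\end{aligned}$$
All rates are nonnegative. The order of the actions is
$$C^{\rm even}_{i,-1},\ C^{\rm odd}_{i,-1},\quad C^{\rm odd}_{i,0},\ C^{\rm even}_{i,0},\quad\dots,\quad C^{\rm odd}_{i,m_i-1},\ C^{\rm even}_{i,m_i-1},\quad K_i .$$
So the first action of each level matches the parity of the time at which that level starts. There are $2m_i+3\le k$ actions.

### Actions at the clocks

For integers $j$ let $g_z(j)=j$. Let $g_x(j)=j$ for even $j$, and $g_x(j)=j-1+\delta$ for odd $j$. For $y\in\{x,z\}$ we then have $g_y(j+1)-g_y(j)\ge\delta$ and $g_y(j+2)=g_y(j)+2$. The actions at $y$ are
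$$\begin{aligned}
F_j&=g_y(j)+[s_1]&&\text{for }0\le j\le L_1-3,\\
G_j&=g_y(j)+[s_2]&&\text{for }j\in\{hL_1-2,\ hL_1-1\ :\ 0\le h<m_1\}.
\end{aligned}$$
The $F_j$ come first and then the $G_j$, each in increasing order of $j$. There are $L_1-2+2m_1=2m+2\le k$ actions.

The system is forward for the order $z,x,s_1,\dots,s_N,\bot$.

### The policies

For $0\le t\le T$, define $\pi_t$ as follows.

* If digit $i$ is on hold, $s_i$ uses $K_i$. If it is at level $d$, then $s_i$ uses $C^{\rm odd}_{i,d}$ or $C^{\rm even}_{i,d}$, according to the parity of $t$.
* If $t\bmod L_1\le L_1-3$, put $c(t)=1$. Both clocks use $F_j$ with $j=t-V_1(t)=t\bmod L_1$.
* Otherwise put $c(t)=2$. Both clocks use $G_j$ with $j=t-V_2(t)$. This is a valid index by Lemma 4(a) with $i=0$.

## 5. Analysis

Write each action as $A=\bar A+\delta A'$, where $\bar A$ is obtained by setting $\delta=0$ in its definition. Define $\bar g_y$ from $g_y$ in the same way. We first compute the values for $\delta=0$ and then bound the perturbation.

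Let $\beta_i(t)$ be $\eta_i$ if digit $i$ is on hold, $2\eta_i$ if it is at level $-1$, and $0$ otherwise. Put $e_i(t)=\sum_{j\ge i}\beta_j(t)$, so that $0\le e_i(t)\le1/6$. For $0\le t\le T$ define
$$U_t(s_i)=V_i(t)+e_i(t),\qquad U_t(z)=t+e_{c(t)}(t),\qquad U_t(x)=2\lfloor t/2\rfloor+e_{c(t)}(t).$$
The first formula gives $0$ for $i>N$, as it must.

**Lemma 5.** Every action $A$ used by $\pi_t$ satisfies $\bar A(U_t)=0$. If digit $i$ is on hold at time $t\le T$, then also $K_i(U_{t-1})\ge\eta_i/2$.

*Proof.* For a digit at level $d$, (4) gives $B_{i,d}(U_t)=\rho_{i,d}-dL_i-\beta_i(t)=0$. For a clock $y$, the number $V=V_{c(t)}(t)$ is even, so $\bar A(U_t)=\bar g_y(t-V)+V-\bar g_y(t)=0$.

Now let digit $i$ be on hold at $t=J_{i+1}(W)=W-L_i+2h+1$, where $h=d_{i+1}(W)$. Let $u\in\{t-1,t\}$. By (3) and Lemma 4(a),
$$V_i(u)=W-L_i,\qquad V_{i+2}(u)=W-hL_{i+1},\qquad 2\lfloor u/2\rfloor=W-L_i+2h .$$
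We also have $e_{c(u)}(u)=e_i(u)$. For $i\ge2$ this follows from Lemma 4(b). For $i=1$ it holds because $u\bmod L_1\le2m_2-1\le L_1-3$, so that $c(u)=1$.

Thus at $U_u$ we have $[x]=2h$ and $[s_{i+2}]=L_i-hL_{i+1}-\beta_i(u)-\beta_{i+1}(u)$. The terms of $K_i$ involving $h$ cancel, leaving
$$K_i(U_u)=\eta_i-\beta_i(u)-\beta_{i+1}(u).$$
At $u=t$, digit $i$ is on hold and digit $i+1$ has just entered level $h\ge0$. So the right side is $0$. At $u=t-1$, digit $i$ is at level $m_i-1$. So the right side is at least $\eta_i-2\eta_{i+1}=\eta_i/2$. ∎

The two actions of a level differ by $C^{\rm odd}_{i,d}-C^{\rm even}_{i,d}=\delta D_{i,d}$, where
$$D_{i,d}(v)=R_{i,d}(v)-1-2L_i\,(v(z)-v(x)).$$

**Lemma 6.** Let digit $i\le N$ be at level $d$ at time $t\le T$, and let $t^*$ be the last time of its current interval. If $t$ is even and $t<t^*$, then $D_{i,d}(U_t)\ge2/3$. Otherwise $D_{i,d}(U_t)\le-2/3$.

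*Proof.* We claim that $R_{i,d}$ equals $t^*-t$ when the terms $e_j(t)$ are omitted from $U_t$. In that case $[z]=t-V_i(t)$.

Suppose $d\le m_i-2$. Adding a multiple of $L_{i+1}$ to the argument of $J_i$ adds the same amount to its value. So by (4),
$$t^*=J_i(V_i(t)+L_i)-1=V_i(t)-dL_i+J_i((d+1)L_i)-1,$$
which gives the claim.

Suppose $d=m_i-1$. Put $W=V_i(t)+L_i$ and $h=d_{i+1}(W)$. Then $t^*=J_{i+1}(W)-1=V_i(t)+2h$. Lemma 4(a) gives $[s_{i+2}]=L_i-hL_{i+1}$, so $R_{i,d}=2h-[z]=t^*-t$.

Restoring the terms $e_j(t)$ changes $R_{i,d}$ by at most $1/3$. Also $U_t(z)-U_t(x)=t\bmod2$ exactly. Hence $D_{i,d}(U_t)$ is within $1/3$ of the integer
$$t^*-t-1-2L_i\,(t\bmod2).$$
Here $t^*$ is even. Moreover $0\le t^*-t<2L_i$, because $V_i(t)-L_{i-1}<t\le t^*<V_i(t)+L_i$. So the integer is at least $1$ if $t$ is even and $t<t^*$, and at most $-1$ otherwise. ∎

### The perturbation

By inspection, the absolute values of the constant and the rates sum to at most $L+1$ in each $\bar A$, and to at most $2L$ in each $A'$. Also $\|U_t\|\le L$. Since $L\ge6\cdot2^N$,
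$$\Lambda\ge\max\{144,\ n,\ 3L+1,\ 2/\eta_N\}.$$
So Lemma 3 applies. Write $v_t=v^{\pi_t}$.

Every action satisfies $|A(U_t)-\bar A(U_t)|\le2\delta\Lambda^2$. Lemmas 3 and 5 therefore give
$$\|v_t-U_t\|\le n\Lambda^n\cdot2\delta\Lambda^2\le2\Lambda^{-3}.$$
Consequently, for every action $A$ and all $i,d$,
$$|A(v_t)-\bar A(U_t)|\le2\delta\Lambda^2+4\Lambda^{-2}\le\frac1{2\Lambda},\qquad |D_{i,d}(v_t)-D_{i,d}(U_t)|\le8\Lambda^{-2}\le\frac16. \tag{5}$$
In particular:

> $(*)$ If $|\bar A(U_t)|\ge1/\Lambda$, then $A(v_t)$ has the same sign as $\bar A(U_t)$, and $|A(v_t)|\ge\delta/2$.

### The transitions

**Proposition 7.** Let $0\le t<T$ and let $s$ be a decision state. At $v_t$, the action $\pi_{t+1}(s)$ has advantage at least $\delta/2$. Every earlier action in the list of $s$ has advantage at most $0$.

*Proof.* The current action $\pi_t(s)$ has advantage exactly $0$. We use $(*)$ throughout.

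**Digit $i$ on hold.** By (4), $B_{i,-1}(U_t)=\rho_{i,-1}+L_i-\eta_i=\eta_i$. So $C^{\rm even}_{i,-1}$ has advantage at least $\delta/2$. It is the first action in the list, and it is $\pi_{t+1}(s_i)$.

**Digit $i$ at level $d$.** We have $B_{i,d'}(U_t)=\rho_{i,d'}-\rho_{i,d}$. This is at most $-1$ for $d'<d$ and at least $1$ for $d'>d$. So all actions of lower levels have negative advantage, and all actions of higher levels have advantage at least $\delta/2$.

The unused action of level $d$ has advantage $\delta D_{i,d}(v_t)$ if $t$ is even, and $-\delta D_{i,d}(v_t)$ if $t$ is odd. Apply Lemma 6 and (5).

* If $t<t^*$, this advantage is at least $\delta/2$, and this action is $\pi_{t+1}(s_i)$.
* If $t=t^*$ and $d<m_i-1$, this advantage is negative. The first action after level $d$ is $C^{\rm odd}_{i,d+1}=\pi_{t+1}(s_i)$.
* If $t=t^*$ and $d=m_i-1$, this advantage is again negative. The only later action is $K_i=\pi_{t+1}(s_i)$. Lemma 5 gives $K_i(U_t)\ge\eta_i/2\ge1/\Lambda$.

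**A clock $y$.** If the current action is $F_j$, then $F_{j'}(v_t)=g_y(j')-g_y(j)$ exactly. This is at most $0$ for $j'\le j$ and at least $\delta$ for $j'=j+1$. The same holds among the $G_j$. This settles the case $t\bmod L_1<L_1-3$.

In the remaining cases $t\in\{W-3,W-2,W-1\}$ for a positive multiple $W$ of $L_1$. Put $h=d_1(W)$. By Lemma 4(a), $V_2=W-hL_1$ at all three times. We use that $0\le\beta_1\le1/8$, that $\bar g_y$ is nondecreasing, and that $\bar g_y(u)-\bar g_y(u-1)\ge1$ for even $u$.

* **$t=W-3$.** The current action is the last $F_j$, so no $F_j$ has positive advantage. We have
 $$\bar G_j(U_t)=\bar g_y(W-hL_1+j)-\bar g_y(t)-\beta_1(t).$$
 For $j=hL_1-2$, the index of $\pi_{t+1}(y)$, this is at least $7/8$. For any smaller index, $W-hL_1+j\le W-L_1-1\le t-4$, so it is at most $-4$.
* **$t=W-2$.** The current action is $G_{hL_1-2}$, and $V_1(t)=W-L_1$. For every $j\le L_1-3$,
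 $$\bar F_j(U_t)=\bar g_y(W-L_1+j)-\bar g_y(t)+\beta_1(t)\le-7/8 .$$
 So the first action of positive advantage is $G_{hL_1-1}=\pi_{t+1}(y)$, and its advantage is at least $\delta$.
* **$t=W-1$.** Now $V_1(t)=W$, so $\bar F_0(U_t)=\bar g_y(W)-\bar g_y(W-1)+\beta_1(t)\ge1$. The action $F_0$ is first in the list, and it is $\pi_{t+1}(y)$. ∎

## 6. Proof of Theorem 1

Put $\varepsilon=\delta/(8\Lambda^2)$. Let $A=r+\sum_uw(u)[u]$ be the $j$-th action at a state $s$, where $1\le j\le k$. Replace it by the MDP action that

* has reward $\varepsilon^jr$,
* moves to each $u\ne s$ with probability $\varepsilon^jw(u)$, and
* stays at $s$ with the remaining probability.

Since $\varepsilon\Lambda<1$, this is a probability distribution and the reward lies in $[-1,1]$. Each action has at most four successors, counting $s$.

Under any policy, the process without its self-loops is the jump chain of Lemma 3. Each visit to a decision state lasts at most $\varepsilon^{-k}$ steps in expectation. So the MDP is stopping, with expected absorption time at most $\tau=n\Lambda^n\varepsilon^{-k}$.

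**Total reward.** The appeal of the $j$-th action is $v(s)+\varepsilon^jA(v)$. Hence the value of $\pi_t$ is $v_t$. Since $\|v_t\|\le\Lambda$, every action satisfies $|A(v_t)|\le2\Lambda^2$.

Fix $t<T$, and let $\pi_{t+1}(s)$ be the $j$-th action at $s$. By Proposition 7:

* its appeal is at least $v_t(s)+\varepsilon^j\delta/2$;
* every earlier action has appeal at most $v_t(s)$.

Every later action has appeal at most $v_t(s)+2\Lambda^2\varepsilon^{j+1}=v_t(s)+\varepsilon^j\delta/4$. So $\pi_{t+1}(s)$ is the unique maximizer, by a margin of at least $\sigma=\varepsilon^k\delta/4$. Started at $\pi_0$, Howard's algorithm therefore visits $\pi_1,\dots,\pi_T$. By (2), $T\ge m^{n-1}/8$.

**Average reward.** We argue as in [2]. Under every policy the only recurrent state is $\bot$, so the gain is identically $0$. The bias equations are then the total-reward equations, and the bias equals the total-reward value up to an additive constant. All gain comparisons are ties, and the bias comparisons are those just made. The run is the same.

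**Discounted reward.** As in [5], we use a perturbation argument. Fix a policy, with transition matrix $P$ on the decision states, total-reward value $v$ and discounted value $v^\gamma$. Then
$$v-v^\gamma=(1-\gamma)(I-\gamma P)^{-1}Pv .$$
Both $\|v\|$ and $\|(I-\gamma P)^{-1}\|$ are at most $\tau$. Hence $\|\gamma v^\gamma-v\|\le2(1-\gamma)\tau^2$. Put $\gamma_0=1-\sigma/(8\tau^2)$. For $\gamma\in[\gamma_0,1)$, discounting changes every appeal by at most $\sigma/4$. The unique maximizers along $\pi_0,\dots,\pi_{T-1}$ are therefore unchanged.

**Encoding length.** We have $\log\Lambda=O(n\log k)$ and $\log(1/\varepsilon)=O(n^2\log k)$. So all rewards and probabilities, and $\gamma_0$, have $O(kn^2\log k)$ bits. ∎

## 7. Proof of Theorem 2

We count policies by their degree vectors, a device familiar from triangulations of products of simplices [9].

Write $\mathrm{hd}(a)$ for the successor of an action $a$. For each $t\ge1$ there is a vector $f_t$ such that, at every state $s$, the action $\pi_t(s)$ maximizes $r(a)+f_t(\mathrm{hd}(a))$. For total reward, $f_t$ is the value of $\pi_{t-1}$. For discounted reward, it is $\gamma$ times that value. For average reward, it is the bias of $\pi_{t-1}$ plus a sufficiently large multiple of its gain.

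Let $\deg_\pi(u)$ be the number of states $s$ with $\mathrm{hd}(\pi(s))=u$, and let $r(\pi)=\sum_sr(\pi(s))$. Summing over the states shows that $\pi_t$ maximizes
$$r(\pi)+\sum_u\deg_\pi(u)f_t(u)$$
over all policies $\pi$.

Suppose that $1\le t<t'\le T$ and $\deg_{\pi_t}=\deg_{\pi_{t'}}$. Then $r(\pi_t)\ge r(\pi_{t'})$. Policy iteration never repeats a policy, so $\pi_t\ne\pi_{t'}$, and either hypothesis makes the inequality strict. By symmetry $r(\pi_{t'})>r(\pi_t)$, a contradiction.

So $\pi_1,\dots,\pi_T$ have distinct degree vectors. Each consists of $n$ nonnegative integers with sum $n$, and there are $\binom{2n-1}{n}$ such vectors. ∎

## 8. What remains open

For fixed $k\ge9$, the exponential growth rate of $H(n,k)$ lies between $\lfloor(k-3)/2\rfloor$ and $k$. The missing factor of about two comes from using two actions per level, and I do not know whether it is necessary. Theorem 1 gives nothing new for $k\le8$, where the $\exp(\Omega(n))$ bound of [10] applies.

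## References

1. K. Ashutosh, S. Consul, B. Dedhia, P. Khirwadkar, S. Shah, S. Kalyanakrishnan. Lower bounds for policy iteration on multi-action MDPs. CDC 2020. arXiv:2009.07842.
2. J. Fearnley. Exponential lower bounds for policy iteration. ICALP 2010. arXiv:1003.3418.
3. O. Friedmann. An exponential lower bound for the parity game strategy improvement algorithm as we know it. LICS 2009.
4. R. Goenka, E. Gupta, S. Khyalia, P. Agarwal, M. S. Wajid, S. Kalyanakrishnan. Upper bounds for all and max-gain policy iteration algorithms on deterministic MDPs. arXiv:2211.15602.
5. R. Hollanders, J.-C. Delvenne, R. M. Jungers. The complexity of policy iteration is exponential for discounted Markov decision processes. CDC 2012.
6. R. Hollanders, B. Gerencsér, J.-C. Delvenne, R. M. Jungers. Improved bound on the worst case complexity of policy iteration. arXiv:1410.7583.
7. R. A. Howard. *Dynamic Programming and Markov Processes.* MIT Press, 1960.
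8. Y. Mansour, S. Singh. On the complexity of policy iteration. UAI 1999. arXiv:1301.6718.
9. A. Postnikov. Permutohedra, associahedra, and beyond. *International Mathematics Research Notices*, 2009.
10. H. Zhong, Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: the price of algorithmic anarchy. arXiv:2609.40147, 2026.
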